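\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\O{\mathcal O}
\def\d{\partial}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\<{\langle}
\def\>{\rangle}
\def\one{\mathbf 1}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal estimates for coherent states in logNLS]{Optimal error estimates for coherent states in the logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

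\begin{abstract}
We study the semiclassical logarithmic Schr\"odinger equation with an at most quadratic potential and a coupling constant of size $\eps^\alpha$. In the critical case $\alpha=1$, we prove that finitely many coherent states with distinct centers and arbitrary profiles in $\Sigma^s$, $0<s\le3$, evolve independently, each according to its envelope equation, up to an error $\O(\eps^{s/6}e^{Ct})$. This holds in every dimension, with no condition on the classical energies. The power of $\eps$ and the logarithmic time scale are optimal. For a Gaussian profile we also treat supercritical couplings. In the defocusing case, the approximation holds before the first conjugate time if $\alpha>2/3$, and may fail if $\alpha\le 2/3$. In the focusing case, it may fail for every $\alpha<1$.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the limit $\eps\to0$ in the logarithmic Schr\"odinger equation
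\begin{equation}\label{eq:NLS}
i\eps\d_t\psi^\eps+\frac{\eps^2}{2}\Delta\psi^\eps=V(x)\psi^\eps+\lambda\eps^\alpha\psi^\eps\log|\psi^\eps|^2\quad;\quad\psi^\eps_{\mid t=0}=\psi_0^\eps,
\end{equation}
where $t\ge0$, $x\in\R^d$, $\eps\in(0,1]$, $\lambda\in\R\setminus\{0\}$ and $\alpha>0$. We always make the following assumption.
\begin{hyp}\label{hyp:V}
The potential $V$ belongs to $C^\infty(\R^d;\R)$, and each of its derivatives of order at least two is bounded.
\end{hyp}
The initial datum is a sum of $n\ge1$ coherent states,
\begin{equation}\label{eq:data}
\psi_0^\eps(x)=\eps^{-d/4}\sum_{j=1}^n u_{0j}\Big(\frac{x-q_{0j}}{\sqrt\eps}\Big)e^{ip_{0j}\cdot(x-q_{0j})/\eps},
\end{equation}
with pairwise distinct centers $z_j=(q_{0j},p_{0j})\in\R^{2d}$. We drop the index $j$ when $n=1$.

The nonlinearity is due to Bia{\l}ynicki-Birula and Mycielski \cite{BM}. The linear theory of coherent states starts with \cite{Hepp,Hag}. Power nonlinearities were treated by Carles and Fermanian Kammerer \cite{CFK}, and Ardila and Squassina \cite{AS} described the motion of Gaussons, which live at the smaller scale $\eps$. The problem \eqref{eq:NLS}--\eqref{eq:data} was introduced by Carles and Dong \cite{CD}, whose results are our starting point.

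\subsection{Approximate solution}
Set $g(z)=z\log|z|^2$ and $\Lambda=\lambda\eps^{\alpha-1}$. The classical trajectory issued from $(q_0,p_0)$, its action, and the Hessian along it are given by
\[
\dot q=p,\quad \dot p=-\nabla V(q),\quad S(t)=\int_0^t\Big(\frac{|p|^2}{2}-V(q)\Big),\quad Q(t)=\nabla^2V(q(t)).
\]
The envelope $u$ solves
\begin{equation}\label{eq:u}
i\d_tu+\frac12\Delta u=\frac12\<y,Q(t)y\>u+\Lambda g(u)\quad;\quad u_{\mid t=0}=u_0.
\end{equation}
For $c>0$, the solution with datum $cu_0$ is $cu\,e^{-i\Lambda t\log c^2}$. Accordingly, we define\footnote{The sign of the last term in the phase is dictated by this scaling; it is opposite to the one printed in \cite{CD}.}
\begin{equation}\label{eq:app}
\psi^\eps_{\rm app}(t,x)=\eps^{-d/4}u\Big(t,\frac{x-q(t)}{\sqrt\eps}\Big)e^{i(S(t)+p(t)\cdot(x-q(t)))/\eps+i\frac d2\Lambda t\log\eps}.
\end{equation}
For $n=1$, the exact solution has the form \eqref{eq:app}, with an envelope $u^\eps$ solving
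\begin{equation}\label{eq:ueps}
i\d_tu^\eps+\frac12\Delta u^\eps=\Big(\frac12\<y,Q(t)y\>+W^\eps(t,y)\Big)u^\eps+\Lambda g(u^\eps)\quad;\quad u^\eps_{\mid t=0}=u_0.
\end{equation}
Here $W^\eps=\eps^{-1}\big(V(q+\sqrt\eps y)-V(q)-\sqrt\eps\, y\cdot\nabla V(q)\big)-\frac12\<y,Qy\>$, so that
\begin{equation}\label{eq:W}
|W^\eps|\lesssim\sqrt\eps|y|^3,\qquad|\nabla W^\eps|\lesssim\min\big(\sqrt\eps|y|^2,|y|\big).
\end{equation}
The case $\alpha=1$, where $\Lambda=\lambda$, is called \emph{critical}, and the case $\alpha<1$ \emph{supercritical}. We write $\psi^\eps_{j,\rm app}$ for the function \eqref{eq:app} built from $(z_j,u_{0j})$.

\subsection{Main results}
Let $\mathcal H=(-\Delta+|y|^2)^{1/2}$. We endow $\Sigma^s=H^s\cap\mathcal F(H^s)$ with the norm $\|\mathcal H^sf\|_{L^2}$, and write $\Sigma=\Sigma^1$.

For $\alpha=1$, the following bounds on the error in $L^2$ are proved in \cite[Theorems~1.3 and 1.4]{CD}.
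\begin{itemize}
\item For one profile in $\Sigma^2$, the error is $\O(\eps^{1/4}e^{e^{Ct}})$.
\item For one Gaussian profile and $V=\sum V_j(x_j)$, it is $\O(\sqrt\eps e^{Ct})$.
\item For two Gaussian profiles and $V=\sum V_j(x_j)$, it is $\O(\eps^\gamma)$ on bounded time intervals, for all $\gamma<1/2$. Times of order $\log\frac1\eps$ are reached if $d=1$ and the two classical energies differ.
\end{itemize}
Using a variational Gaussian approximation, Curely and Hari \cite[Theorems~1.5 and 1.7]{CuHa} removed the condition $V=\sum V_j(x_j)$ from the last two statements, the other restrictions being unchanged. The sharp rate for general profiles, the endpoint $\gamma=1/2$, and superposition for non-Gaussian profiles are left open in \cite[Remark~1.5]{CD}. Our main result settles these questions, and removes the conditions on the dimension and the energies.

\begin{theorem}[Critical case]\label{theo:main}
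Let $\alpha=1$, $d,n\ge1$, $0<s\le3$ and $u_{01},\dots,u_{0n}\in\Sigma^s$. Set $\delta=\min(1,\min_{j\ne k}|z_j-z_k|)$, with $\delta=1$ if $n=1$. Then for all $\eps\in(0,1]$ and $t\ge0$,
\[
\Big\|\psi^\eps(t)-\sum_{j=1}^n\psi^\eps_{j,\rm app}(t)\Big\|_{L^2}\le C\Big(\frac{\sqrt\eps}{\delta}\Big)^{s/3}e^{Ct}\sum_{j=1}^n\|u_{0j}\|_{\Sigma^s},
\]
where $C$ depends only on $d$, $n$, $\lambda$, $\|\nabla^2V\|_{L^\infty}$ and $\|\nabla^3V\|_{L^\infty}$.
\end{theorem}

The error is thus $\O(\sqrt\eps e^{Ct})$ in $\Sigma^3$ and $\O(\eps^{1/3}e^{Ct})$ in $\Sigma^2$. For every $s>0$, the approximation is valid up to an Ehrenfest time $c\log\frac1\eps$. The centers may depend on $\eps$: on bounded time intervals, their mutual distances need only be large compared with $\sqrt\eps$. Neither the power of $\eps$ nor the time scale can be improved.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $\alpha=1$, $n=1$, and $e^\eps(t)=\|\psi^\eps(t)-\psi^\eps_{\rm app}(t)\|_{L^2}$.

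\noindent$(1)$ If $\nabla^3V(q_0)\ne0$ and $u_0\in\Sigma^3\setminus\{0\}$, then $\liminf_{\eps\to0}\eps^{-1/2}e^\eps(t)>0$ for all small $t>0$.

\noindent$(2)$ If $\nabla^3V(q_0)\neq0$, $0<s<3$ and $0<\eta(\eps)\to0$, there is $u_0\in\Sigma^s$ such that, for all small $t>0$, $\limsup_{\eps\to0}e^\eps(t)/(\eta(\eps)\eps^{s/6})=\infty$.

\noindent$(3)$ If $d=1$, $V(x)=x^2+3\cos x$, $q_0=p_0=0$ and $u_0(y)=e^{-y^2/(8|\lambda|)}$, then $e^\eps(\log\frac1\eps)\to\sqrt2\|u_0\|_{L^2}$.
\end{proposition}

The supercritical case is described in \cite{CD} as seemingly out of reach. For a Gaussian profile, we find the range of $\alpha$ in which \eqref{eq:app} remains valid. Let $Z_1$ be the matrix solution to $\ddot Z_1+QZ_1=0$, $Z_1(0)=0$, $\dot Z_1(0)=I$. The first conjugate time is $T_c=\inf\{t>0:\det Z_1(t)=0\}\in(0,\infty]$.

\begin{theorem}[Supercritical case]\label{theo:super}
Let $0<\alpha<1$, $n=1$, and $u_0(y)=b_0e^{-\<y,\Gamma_0y\>/2}$, where $b_0\ne0$ and $\Gamma_0$ is a complex symmetric matrix with $\RE\Gamma_0>0$.

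\noindent$(1)$ Let $\lambda>0$, $T<T_c$ and $\eta>0$. As $\eps\to0$, uniformly for $t\in[0,T]$,
\[
\big\||\psi^\eps(t)|-|\psi^\eps_{\rm app}(t)|\big\|_{L^2}\lesssim\eps^{\frac\alpha2-\eta},\qquad\|\psi^\eps(t)-\psi^\eps_{\rm app}(t)\|_{L^2}\lesssim\eps^{\frac{3\alpha}2-1-\eta}.
\]

\noindent$(2)$ Let $d=1$, $q_0=p_0=0$ and $\Gamma_0=1$. Suppose that either $\lambda>0$ and $\alpha\le2/3$, or $\lambda<0$. There is a potential $V$, independent of $\eps$ and satisfying Assumption~\ref{hyp:V}, such that for every $T>0$,
\[
\limsup_{\eps\to0}\sup_{0\le t\le T}\|\psi^\eps(t)-\psi^\eps_{\rm app}(t)\|_{L^2}>0.
\]
\end{theorem}

\begin{remark}
We do not identify the best constant in the Ehrenfest time. For $\alpha<1$, we do not treat non-Gaussian profiles, superpositions, or times beyond $T_c$.
\end{remark}

In view of \eqref{eq:W}, the main step towards Theorem~\ref{theo:main} is an exponential bound for the envelope in $\Sigma^3$. The obstacle is the singularity of $g$ at the zeros of $u$. Kato's method \cite{Kato} reaches $H^2$, see \cite{CG}. Chauleur and Ferriere \cite{ChFe} showed that $H^s$ is not propagated for $s>7/2$, and that $H^3$ is propagated for a short time for a class of odd data on an interval. We average in time, and combine an inequality in the spirit of \cite{BoMe,Osw,BLS} with a local smoothing estimate (see e.g.\ \cite{CoSa}) in which the logarithm causes no loss.

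For superposition, the splitting of the error is that of \cite{CFK,CD}. A pointwise inequality replaces the Gaussian estimate of Ferriere \cite{Fe}, and crossing times are measured without using the energy.

\subsection{Content}
Section~\ref{sec:prelim} collects inequalities and facts on the Cauchy problem. The bound in $\Sigma^3$ is established in Section~\ref{sec:env}. Sections~\ref{sec:crit}, \ref{sec:sharp} and \ref{sec:super} contain the proofs of Theorem~\ref{theo:main}, Proposition~\ref{prop:sharp} and Theorem~\ref{theo:super}, respectively.

\subsection{Notations}
We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, $\<x\>=(1+|x|^2)^{1/2}$ and $D=-i\nabla$. Constants $C$, and those implicit in $\lesssim$, never depend on $\eps$. The relation $a\approx b$ means $a\lesssim b\lesssim a$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Some inequalities}
The first estimate below refines the inequality of Cazenave and Haraux \cite{CH}, usually stated with the right hand side $2|z-\zeta|^2$. Both refinements are needed in Section~\ref{sec:super}.

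\begin{lemma}\label{lem:g}
For all complex numbers $z,\zeta,z_1,\dots,z_n$,
\begin{align}
&\big|\IM\big((g(z)-g(\zeta))\overline{(z-\zeta)}\big)\big|\le\min\big(|z-\zeta|^2,\;2|z-\zeta|\,\big||z|-|\zeta|\big|\big),\label{eq:CH}\\
&\big|g(z)-g(z-\zeta)-2\zeta\log(|z|+|\zeta|)\big|\lesssim|\zeta|,\label{eq:diff}\\
&\Big|g\Big(\sum_jz_j\Big)-\sum_jg(z_j)\Big|\le C_n\sum_{j<k}|z_jz_k|^{1/2}.\label{eq:inter}
\end{align}
Let $\nu$ be a finite real measure with $\int d\nu=1$. If $f\in L^2(|\nu|)$, $z=\int f\,d\nu$ and $a\ge\|f-z\|_{L^2(|\nu|)}$, then
\begin{equation}\label{eq:jensen}
\Big|\int g(f)\,d\nu-g(z)\Big|\le C_\nu\frac{a^2}{|z|+a}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:CH}, we may assume $z\zeta\ne0$ and write $z/\zeta=e^{r+i\theta}$. The left hand side equals $2XY$, with $X=|z\zeta|^{1/2}|r|$ and $Y=|z\zeta|^{1/2}|\sin\theta|$. Since $r^2\le2\cosh r-2$ and $\sin^2\theta\le2-2\cos\theta$, we have $X\le||z|-|\zeta||$ and $X^2+Y^2\le|z-\zeta|^2$.

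Since $g(cz)=cg(z)+cz\log c^2$ for $c>0$, both sides of the other inequalities are homogeneous of degree one. In \eqref{eq:diff}, take $|z|+|\zeta|=1$. The case $|\zeta|\ge1/4$ is trivial, and otherwise $g$ is smooth near the segment $[z-\zeta,z]$. In \eqref{eq:inter}, take $\max|z_j|=|z_1|=1$, and use that $g$ is locally $\frac12$-H\"older with $g(0)=0$.

In \eqref{eq:jensen}, take $|z|+a=1$. If $a\ge1/2$, use $|g(f)|\lesssim1+|f|^2$. Otherwise $1/2\le|z|\le1$, so $|g(z+\zeta)-g(z)-dg(z)\zeta|\lesssim|\zeta|^2$ for all $\zeta\in\C$. Take $\zeta=f-z$ and integrate. The linear term vanishes because $\nu$ is real.
\end{proof}

By \eqref{eq:diff}, $|g(z)-g(z-\zeta)|\lesssim|\zeta|^{3/4}r^{1/4}(1+|\log r|)$ with $r=|z|+|\zeta|$. As $\Sigma\subset L^{2-\eta}\cap L^{2+\eta}$ for small $\eta>0$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|g(v_1)-g(v_2)\|\lesssim\|v_1-v_2\|^{3/4}\quad\text{on bounded subsets of }\Sigma.
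\end{equation}

For a function of one variable and $h>0$, set
\[
\Phi_h[f]=\frac{h^2|f'|^2}{|f|+h|f'|},
\]
with the value $0$ where $f'=0$.

\begin{lemma}\label{lem:1d}
Let $I$ be a compact interval, and $f=\sum_Mf_M$ a finite sum of functions in $H^2(I;\C)$. With an absolute constant, and all norms taken in $L^2(I)$,
\[
\|\Phi_h[f]\|\lesssim h^{3/2}\sum_M\Big(|I|^{-1/2}\|f_M'\|+\|f_M'\|^{1/2}\|f_M''\|^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Since $\Phi_h[f]\le\Phi_h[\RE f]+\Phi_h[\IM f]$, we may assume that all functions are real. Let $I_k$ be the components of $\{f'\ne0\}$, and $\beta_k=\sup_{I_k}|f'|$. As $f$ is monotone on $I_k$,
\[
\int_{I_k}\Phi_h[f]^2\le h^2\beta_k\int_{I_k}\Big(\frac{h\beta_k}{|f|+h\beta_k}\Big)^2|f'|\le2h^3\beta_k^2.
\]
If $I_k\ne I$, then $f'$ vanishes at an endpoint of $I_k$, so $\beta_k\le\osc_{I_k}f'$. If $I_k=I$, then $\beta_k\le\osc_If'+|I|^{-1/2}\|f'\|$. For real $\varphi\in H^1(I)$, the inequality $|a-b|^2\le2\big|a|a|-b|b|\big|$ yields
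\[
\sum_k(\osc_{I_k}\varphi)^2\le4\int_I|\varphi\varphi'|\le4\|\varphi\|\,\|\varphi'\|.
\]
Apply this to each $f_M'$, and use the triangle inequality in $\ell^2$.
\end{proof}

\subsection{Cauchy problem}
We use the following known results. For data in $\Sigma$, equations \eqref{eq:NLS} and \eqref{eq:u} have unique solutions in $L^\infty_{\rm loc}(\R;\Sigma)\cap C(\R;L^2)$, with constant $L^2$ norm. For \eqref{eq:NLS}, the energy
\[
\frac12\|\eps\nabla\psi^\eps\|^2+\int V|\psi^\eps|^2+\lambda\eps^\alpha\int|\psi^\eps|^2\log|\psi^\eps|^2
\]
is conserved. See \cite[Proposition~1.3]{CF} and \cite[Lemma~2.4]{CD}. If $u_0\in\Sigma^2$, then $u\in L^\infty_{\rm loc}(\R;\Sigma^2)$ \cite[Proposition~2.5]{CD}.

All our equations, including \eqref{eq:NLS} divided by $\eps$, have the form
\begin{equation}\label{eq:gen}
i\d_tv+\frac12\DIV(G(t)\nabla v)=\mathcal V(t,x)v+\Lambda g(v)+f,
\end{equation}
with $G$ real symmetric and $\mathcal V$ real, $|\mathcal V|\lesssim\<x\>^2$ locally in time. We call $f$ the source. Let $v,\tilde v\in L^\infty_{\rm loc}(\Sigma)\cap C(L^2)$ solve \eqref{eq:gen} with sources $0$ and $f\in L^\infty_{\rm loc}(L^2)$. The $L^2$ estimate and \eqref{eq:CH} give
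\begin{equation}\label{eq:stab}
\|v(t)-\tilde v(t)\|\le e^{|\Lambda|t}\|v(0)-\tilde v(0)\|+\int_0^te^{|\Lambda|(t-t')}\|f(t')\|\,dt'.
\end{equation}
In particular, the flows of \eqref{eq:NLS} and \eqref{eq:u} extend to Lipschitz maps on $L^2$ (compare \cite{CHO}). This is how solutions are understood when $s<1$. Finally, if $f=0$ and $\chi$ is real, bounded and Lipschitz, then
\begin{equation}\label{eq:mass}
\frac{d}{dt}\|\chi v\|^2=2\IM\int\chi\bar v\,G\nabla\chi\cdot\nabla v.
\end{equation}
Unbounded weights are handled by truncation.

\subsection{Gaussian solutions}
As observed in \cite{BM} (see also \cite{CF,CD}), Gaussian functions remain Gaussian. Substituting $u=b(t)e^{-\<y,(A-iB)y\>/2}$ in \eqref{eq:u}, with $A>0$ and $B$ real symmetric, gives an equation for $b$ and the system
\begin{equation}\label{eq:AB}
\dot A=-AB-BA,\qquad\dot B+B^2+Q=A^2+2\Lambda A.
\end{equation}
Its solution is global, because
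\[
\mathcal E:=\tr(A^{-1}+A+BA^{-1}B)=2\|u\|_\Sigma^2/\|u\|^2
\]
is locally bounded. If $d=1$, then $A=\tau^{-2}$ and $B=\dot\tau/\tau$, where
\begin{equation}\label{eq:tau}
\ddot\tau=\frac1{\tau^3}+\frac{2\Lambda}{\tau}-Q\tau.
\end{equation}

\section{Further estimates on the envelope}\label{sec:env}

\begin{proposition}\label{prop:S3}
Let $\alpha=1$. There is $C$, depending only on $d$, $\lambda$ and $\|\nabla^2V\|_{L^\infty}$, such that for all $u_0\in\Sigma^3$, the solution to \eqref{eq:u} satisfies
\[
\|u(t)\|_{\Sigma^3}\le Ce^{Ct}\|u_0\|_{\Sigma^3},\quad t\ge0.
\]
\end{proposition}

Three space derivatives correspond to $3/2$ time derivatives, which is the exponent in Lemma~\ref{lem:1d}. The sum over $M$ in that lemma produces a logarithmic divergence, which we remove by local smoothing. In this section, constants depend only on $d$, $\lambda$ and $\|\nabla^2V\|_{L^\infty}$.

\subsection{Preparation of the proof}
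By scaling and iteration, it suffices to find $t_0>0$, independent of $(q_0,p_0)$, such that $\|u_0\|_{\Sigma^3}=1$ implies $\|u(t)\|_{\Sigma^3}\lesssim1$ on $[0,t_0]$.

The double exponential in \cite{CD} comes from differentiating $Q$. We avoid this by a lens transform (see e.g.\ \cite{Ca11}). Let $\ddot Z_0+QZ_0=0$, $Z_0(0)=I$, $\dot Z_0(0)=0$. Fix $t_0\le1$, depending only on $\|\nabla^2V\|_{L^\infty}$, such that $|Z_0-I|\le1/2$ on $[0,2t_0]$. The matrix $B_0=\dot Z_0Z_0^{-1}$ is symmetric and solves $\dot B_0+B_0^2+Q=0$. Define $v$ by
\[
u(t,y)=(\det Z_0)^{-1/2}\,v\Big(\frac t{t_0},Z_0^{-1}y\Big)\exp\Big(\frac i2\<y,B_0y\>+i\lambda\int_0^t\log\det Z_0\Big).
\]
With $\lambda_0=\lambda t_0$ and $G(t)=t_0(Z_0^TZ_0)^{-1}(t_0t)$, we find, for $0\le t\le2$,
\begin{equation}\label{eq:v}
i\d_tv=P(t)v+F,\qquad P(t)=-\frac12\DIV(G(t)\nabla),\qquad F=\lambda_0g(v).
\end{equation}
We have $G\gtrsim I$, $|G|+|\dot G|+|\ddot G|\lesssim1$ and $\|v(0)\|_{\Sigma^3}\lesssim1$. We must show that $\|v(t)\|_{\Sigma^3}\lesssim1$ on $[0,1]$.

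\begin{lemma}\label{lem:S2}
For $t,t'\in[0,2]$,
\[
\|v(t)\|_{\Sigma^2}+\|F(t)\|_{H^{5/4}}\lesssim1,\qquad\|F(t)-F(t')\|\lesssim|t-t'|^{3/4}.
\]
\end{lemma}

\begin{proof}
We already know that $v\in L^\infty(0,2;\Sigma^2)$. Applying \eqref{eq:stab} to $v$ and its space translates gives $\|\nabla v\|\lesssim1$. Then $\|xv\|\lesssim1$ by \eqref{eq:mass}, and $\|F\|\lesssim1$ by \eqref{eq:holder}.

Comparing $v$ with the constant function $v(0)$ gives $\|v(h)-v(0)\|\lesssim h$. Comparing $v$ with $v(\cdot+h)$ and letting $h\to0$, we infer
\[
\|\d_tv(t)\|\lesssim1+\int_0^t\|\nabla^2v\|.
\]
By \eqref{eq:v}, $\|\nabla^2v\|\lesssim1+\|\d_tv\|$, so both norms are bounded by Gr\"onwall's lemma. Since $\|\<x\>\nabla v\|\lesssim\|\<x\>^2v\|+\|\nabla^2v\|$, \eqref{eq:mass} then bounds $\|\<x\>^2v\|$. The H\"older estimate for $F$ follows from \eqref{eq:holder}.

For $0<h\le1$, we have $\|v(\cdot\pm he_j)-(v\pm h\d_jv)\|\lesssim h^2$, and these functions are bounded in $\Sigma$. By \eqref{eq:holder}, the second difference of $g(v)$ with step $he_j$ equals
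\[
g(v+h\d_jv)+g(v-h\d_jv)-2g(v)
\]
up to $\O(h^{3/2})$ in $L^2$. By \eqref{eq:jensen}, this expression is $\O(\Phi_h[v])$, with $\Phi_h$ acting in the variable $x_j$. Lemma~\ref{lem:1d}, with one term and $I$ increasing to $\R$, shows that its $L^2$ norm is $\O(h^{3/2})$. Hence $F$ is bounded in $B^{3/2}_{2,\infty}\subset H^{5/4}$.
\end{proof}

\subsection{Averaging in time}
From now on $t\in[0,1]$, the letters $L,M,N,R$ denote elements of $\{1,2,4,\dots\}$, and $h=N^{-2}$. With $m(r)=\min(r,r^4)$, set
\[
b_N(t)=\|m(\<D\>/N)v(t)\|+\|m(\<x\>/N)v(t)\|+N^{-13/4}.
\]
Then $b_{2N}\approx b_N$, and Lemma~\ref{lem:S2} gives
\begin{equation}\label{eq:b2}
\sum_NN^4b_N(t)^2\lesssim1.
\end{equation}

\begin{lemma}\label{lem:avg}
Let $\nu$ be a measure on $[0,1]$ of total variation $\O(1)$, with $\int d\nu=\int\theta\,d\nu=0$. Set $v^\nu=\int v(t+h\theta)\,d\nu(\theta)$ and
\[
\sigma^\nu(\xi)=\int e^{-i\varphi(\theta,\xi)}d\nu(\theta),\qquad\varphi(\theta,\xi)=\frac12\int_t^{t+h\theta}\<\xi,G(t')\xi\>\,dt'.
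\]
Then $v^\nu=\sigma^\nu(D)v(t)+r^\nu$, where
\begin{equation}\label{eq:sigma}
|\sigma^\nu(\xi)|\lesssim\min\big(1,\<\xi\>^4/N^4\big),\qquad\|r^\nu\|+N^{-1}\|\nabla r^\nu\|\lesssim N^{-13/4}.
\end{equation}
In particular, $\|v^\nu\|+N^{-1}\|\nabla v^\nu\|\lesssim b_N(t)$. Moreover,
\begin{equation}\label{eq:tail}
\sup_{0\le\theta\le1}\|\one_{\<x\>\ge N}\,v(t+h\theta)\|\lesssim b_N(t).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\sigma^\nu$ follows from $|\d_\theta^2e^{-i\varphi}|\lesssim h^2\<\xi\>^4$. Let $\mathcal U$ be the propagator of $P$. By Duhamel's formula, and since $\int\theta\,d\nu=0$,
\[
r^\nu=-i\int\!\!\int_t^{t+h\theta}\big(\mathcal U(t+h\theta,t')F(t')-F(t)\big)\,dt'\,d\nu(\theta).
\]
By Lemma~\ref{lem:S2}, the integrand is $\O(h^{5/8})$ in $L^2$ and $\O(1)$ in $H^{5/4}$, hence $\O(h^{1/8})$ in $H^1$. This proves \eqref{eq:sigma}.

For \eqref{eq:tail}, use \eqref{eq:mass} with a cutoff $\chi$ equal to $0$ for $\<x\>\le N/2$ and to $1$ for $\<x\>\ge N$, such that $|\nabla\chi|\lesssim N^{-2}\<x\>$. It gives $\|\chi v(t+h\theta)\|\le\|\chi v(t)\|+CN^{-4}$.
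\end{proof}

Fix a real function $k\in C_c^\infty((0,1))$ with $\int k=1$ and $\int\theta k=0$. Define
\[
v_N(t)=\int k(\theta)v(t+h\theta)\,d\theta,\qquad w_N=v-v_N.
\]
Lemma~\ref{lem:avg} applies to $w_N$, with $\nu=\delta_0-k\,d\theta$, so
\begin{equation}\label{eq:wb}
\|w_N\|+N^{-1}\|\nabla w_N\|\lesssim b_N.
\end{equation}
We have $w_N\in L^\infty(0,1;\Sigma^2)\cap W^{1,\infty}(0,1;L^2)$, which justifies the identities used below, and
\begin{equation}\label{eq:w}
i\d_tw_N=Pw_N+\lambda_0\big(g(v)-g(v_N)\big)-\lambda_0J_N+\mathcal C_N,
\end{equation}
where
\begin{align*}
J_N&=\int k(\theta)g(v(t+h\theta))\,d\theta-g(v_N),\\
\mathcal C_N&=\int k(\theta)\big(P(t)-P(t+h\theta)\big)v(t+h\theta)\,d\theta.
\end{align*}
To bound $\mathcal C_N$, expand $P(t+h\theta)$ to second order, and use $\|\dot P(t)f\|\lesssim\|P(t)f\|$. Replacing then $P(t)$ by $P(t+h\theta)$ under the integral, at the cost of $\O(h^2)$, we get from \eqref{eq:v}
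\begin{align*}
\|\mathcal C_N\|&\lesssim h\Big\|\int\theta k(\theta)\,(i\d_tv-F)(t+h\theta)\,d\theta\Big\|+h^2\\
&\lesssim\Big\|\int(\theta k)'\,v(t+h\theta)\,d\theta\Big\|+h^{7/4}.
\end{align*}
In the last step we used $\int\theta k=0$ and the H\"older continuity of $F$. The moments of order $0$ and $1$ of $(\theta k)'$ vanish, so Lemma~\ref{lem:avg} yields
\begin{equation}\label{eq:C}
\|\mathcal C_N(t)\|\lesssim b_N(t).
\end{equation}

Fix $T\in(0,1]$; no constant will depend on $T$. Set
\[
\Omega_R=\{R\le\<x\><2R\},\qquad\|f\|_R=\|f\|_{L^2((0,T)\times\Omega_R)},\qquad\bar b_N=\|b_N\|_{L^2(0,T)}.
\]

\begin{lemma}\label{lem:J}
We have $\|\one_{\<x\>\ge N}J_N(t)\|\lesssim b_N(t)$ and, for $R\le N$,
\[
\|J_N\|_R\lesssim N^{-3}\sum_{R\le M\le N}\big(M^3+T^{-1/2}M^2\big)\bar b_M.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:jensen}, $|J_N|^2\lesssim\int_0^1|v(t+h\theta)|^2d\theta$, so the first claim follows from \eqref{eq:tail}. Next, let
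\[
e(t,x)^2=\int_0^1\big|v(t+h\theta,x)-v_N(t,x)-h\theta\,\d_tv_N(t,x)\big|^2d\theta.
\]
For each $\theta$, the function inside the modulus is $v^\nu$ with $\nu=\delta_\theta-(k(\theta')-\theta k'(\theta'))\,d\theta'$. This measure satisfies the assumptions of Lemma~\ref{lem:avg}, so $\|e(t)\|\lesssim b_N(t)$. Apply \eqref{eq:jensen} with $a=C(h|\d_tv_N|+e)$. Since $a\mapsto a^2/(|z|+a)$ is $1$-Lipschitz,
\[
|J_N|\lesssim\Phi_h[v_N]+e,
\]
where $\Phi_h$ now acts in time.

Write $v_N=\sum_{R\le M\le N}f_M$, with $f_R=v_R$ and $f_M=v_M-v_{M/2}$ for $M>R$. We claim that
\[
\|\d_t^jf_M\|_R\lesssim M^{2j}\bar b_M,\quad j=1,2.
\]
For $M=R$, this follows from \eqref{eq:tail}. For $M>R$, the function $f_M$ is the average of $v$ at scale $(M/2)^{-2}$ against $\tilde k(\theta)=4k(4\theta)-k(\theta)$. Since $\int\tilde k=0$, Lemma~\ref{lem:avg} applies to $\tilde k'$ and $\tilde k''$, which proves the claim. It remains to apply Lemma~\ref{lem:1d} on $[0,T]$ for almost every $x\in\Omega_R$, and the Cauchy--Schwarz inequality in $x$.
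\end{proof}

\subsection{Local smoothing}
In \eqref{eq:w}, the term $g(v)-g(v_N)$ acts on $w_N$ as a rough, unbounded, real potential. The next lemma shows that it behaves as if it varied by $\O(1)$ at scale $1/N$. We use the Remez inequality of Brudnyi and Ganzburg \cite{BG}, in the following form: if $\pi\neq0$ is a polynomial of degree at most $3$ on a unit cube, then the set where $|\pi|\le\eta\|\pi\|_{L^\infty}$ has measure $\O(\eta^{1/3})$. In particular, $\log(|\pi|/\|\pi\|_{L^\infty})$ is bounded in $L^r$ for each $r<\infty$, uniformly in $\pi$.

\begin{lemma}\label{lem:cubes}
Let $a$ be a real $C^1$ vector field with $|a|+|\DIV a|\lesssim1$, and $\mathcal A=a\cdot\nabla+\frac12\DIV a$. At each time,
\[
\Big|\RE\int\overline{\big(g(v)-g(v_N)\big)}\,\mathcal Aw_N\Big|\lesssim Nb_N^2,\qquad\|\nabla v\|_{L^2(\Omega_N)}\lesssim Nb_N.
\]
\end{lemma}

\begin{proof}
Write $w=w_N$. Consider the cubes $\Box$ of side $2/N$ centered on $N^{-1}\mathbb Z^d$, and a subordinate partition of unity with $|\nabla\chi_\Box|\lesssim N$. Let $\|f\|_\Box=\|f\|_{L^2(\Box)}+N^{-1}\|\nabla f\|_{L^2(\Box)}$ and $v^\flat=\one_{|D|\le N}v$. By Poincar\'e's inequality, there are polynomials $\pi_\Box$ of degree at most $3$ with $\|v^\flat-\pi_\Box\|_\Box\lesssim N^{-4}\|\nabla^4v^\flat\|_{L^2(\Box)}$. By \eqref{eq:wb} and the definition of $b_N$, the numbers $\eta_\Box=\|v-\pi_\Box\|_\Box+\|w\|_\Box$ satisfy
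\[
\sum_\Box\eta_\Box^2\lesssim b_N^2.
\]
As $\|\pi_\Box\|_\Box\lesssim\|\pi_\Box\|_{L^2(\Box)}$, we have $\|v\|_\Box\lesssim\eta_\Box+\|v\|_{L^2(\Box)}$. Summing the squares over the cubes which meet $\Omega_N$ proves the second estimate.

Let $\rho=|v|+|w|$. We claim that there are real constants $c_\Box$ such that
\begin{equation}\label{eq:claim}
\|(\log\rho-c_\Box)w\|_{L^2(\Box)}\lesssim\eta_\Box.
\end{equation}
Rescale $\Box$ to unit size, and multiply $(v,w,\pi_\Box)$ by a constant so that $\|\pi_\Box\|_{L^\infty}+\eta_\Box=1$. We show that $c_\Box=0$ is then admissible. Let $e=|v-\pi_\Box|+|w|$. By Sobolev embedding, $\|e\|_{L^r}\lesssim\eta_\Box$ for some $r\in(2,4]$. Since $\rho\le1+e$, we have $|w|\log_+\rho\lesssim e^{r/2}$, which is $\O(\eta_\Box)$ in $L^2$. Since $|w|\le\min(\rho,e)$ and $\rho+e\ge\max(|\pi_\Box|,e)$,
\[
|w|\log_+\frac1\rho\le|w|\log\Big(1+\frac e\rho\Big)+|w|\log_+\frac1{\rho+e}\le e+e\log_+\frac1{\max(|\pi_\Box|,e)}.
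\]
If $\eta_\Box\ge1/2$, the last term is at most $1\le2\eta_\Box$. Otherwise $\|\pi_\Box\|_{L^\infty}\ge1/2$, and this term is $\O(\eta_\Box)$ in $L^2$ by the inequalities of H\"older and Remez. This proves \eqref{eq:claim}.

By \eqref{eq:diff}, $g(v)-g(v_N)=2w\log\rho+\O(|w|)$, and the remainder contributes $\O(Nb_N^2)$. As $2\RE(\bar w\mathcal Aw)=\DIV(a|w|^2)$, the main term contributes
\[
\int\log\rho\,\DIV(a|w|^2)=\sum_\Box\int(\log\rho-c_\Box)\DIV(\chi_\Box a|w|^2).
\]
By \eqref{eq:claim}, this is $\O(N\sum\eta_\Box^2)$.
\end{proof}

Introduce the finite quantities
\[
\mathcal J_N=\int_0^T\!\!\int|J_N|\big(|w_N|+N^{-1}|\nabla w_N|\big),\qquad Y_N=b_N(0)+b_N(T)+\bar b_N+\mathcal J_N^{1/2}.
\]

\begin{lemma}\label{lem:smooth}
For $R,L\le N$,
\[
\frac1N\|\nabla w_N\|_R\lesssim\Big(\frac RN\Big)^{1/2}Y_N,\qquad\|w_N\|_R\lesssim\frac{(RN)^{1/2}}{L}Y_N+\Big(\frac LN\Big)^{13/4}\bar b_L.
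\]
\end{lemma}

\begin{proof}
Let $\phi=(R^2+|x|^2)^{1/2}$, $a=G\nabla\phi$, $w=w_N$ and $f=i\d_tw-Pw$. The Morawetz identity reads
\begin{align*}
\frac d{dt}\IM\int\bar w\,a\cdot\nabla w={}&\int\nabla^2\phi\,(G\nabla w,G\nabla\bar w)-\int(P^2\phi)|w|^2\\
&+\IM\int\bar w\,\d_ta\cdot\nabla w+2\RE\int\bar f\,\mathcal Aw.
\end{align*}
We have $\nabla^2\phi\ge0$, and $\nabla^2\phi\gtrsim R^{-1}I$ for $|x|\le3R$. The functions $a$, $\DIV a$, $\d_ta$ and $P^2\phi$ are bounded uniformly in $R$. Integrating in time, and using \eqref{eq:wb}, \eqref{eq:w}, \eqref{eq:C} and Lemma~\ref{lem:cubes}, we obtain
\[
\int_0^T\!\!\int_{|x|\le3R}|\nabla w|^2\lesssim RN\,Y_N^2.
\]
This gives the first estimate.

Let $\zeta_L=L^d\zeta(L\,\cdot)$, where $\zeta$ is a smooth mollifier supported in the unit ball. The last display implies $\|w-\zeta_L*w\|_R\lesssim L^{-1}(RN)^{1/2}Y_N$. By \eqref{eq:sigma},
\[
\|\zeta_L*w(t)\|\lesssim(L/N)^4b_L(t)+N^{-13/4}\lesssim(L/N)^{13/4}b_L(t).\qedhere
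\]
\end{proof}

\subsection{Conclusion}
Fix $K\ge1$ and let $\omega(r)=r^2\min(r,K)$; no constant will depend on $K$. Note that $\omega(r)/r^2$ is nondecreasing, while $\omega(r)/r^3\le1$ is nonincreasing. Hence $\sum_N\omega(N)^2m(r/N)^2\approx\omega(r)^2$ for $r\ge1$. With $c_N=\omega(N)b_N$, this gives
\[
X(t)^2:=\sum_Nc_N(t)^2\approx1+\|\omega(\<D\>)v(t)\|^2+\|\omega(\<x\>)v(t)\|^2.
\]
We have $X(0)\lesssim1$, and $X\lesssim K$ by \eqref{eq:b2}. Define
\[
\beta_M=\big(\omega(M)+T^{-1/2}M^2\big)\bar b_M,\qquad\gamma_N=\sum_{M\le N}\Big(\frac MN\Big)^{1/40}\beta_M.
\]
By Young's inequality and \eqref{eq:b2},
\begin{equation}\label{eq:gamma}
\gamma^2:=\sum_N\gamma_N^2\lesssim1+\int_0^TX^2.
\end{equation}

Let $R\le N$. Lemma~\ref{lem:J} gives
\[
\omega(N)\|J_N\|_R\lesssim\sum_{R\le M\le N}\beta_M\le(N/R)^{1/40}\gamma_N.
\]
In Lemma~\ref{lem:smooth}, take $L\approx N^{3/4}R^{1/4}$. Then
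\[
\omega(N)(L/N)^{13/4}\bar b_L\le(L/N)^{1/4}\beta_L\le(L/N)^{9/40}\gamma_N\lesssim(R/N)^{1/20}\gamma_N,
\]
and therefore
\[
\omega(N)\big(\|w_N\|_R+N^{-1}\|\nabla w_N\|_R\big)\lesssim(R/N)^{1/20}\big(\omega(N)Y_N+\gamma_N\big).
\]
Multiply this by the bound for $J_N$, and sum over $R\le N$. The region $\<x\>\ge N$ contributes $\O(\bar b_N^2)$ to $\mathcal J_N$, by Lemma~\ref{lem:J}. We find $\omega(N)^2\mathcal J_N\lesssim\gamma_N(\omega(N)Y_N+\gamma_N)$. Absorbing the term $\mathcal J_N^{1/2}$ contained in $Y_N$, we get
\[
\omega(N)^2\mathcal J_N\lesssim\gamma_N\big(c_N(0)+c_N(T)+\gamma_N\big).
\]
By \eqref{eq:CH} and \eqref{eq:C}, the $L^2$ estimate for \eqref{eq:w} gives $\|w_N(T)\|^2\lesssim b_N(0)^2+\bar b_N^2+\mathcal J_N$. Hence
\begin{equation}\label{eq:sumw}
\sum_N\omega(N)^2\|w_N(T)\|^2\lesssim1+\gamma^2+\gamma X(T).
\end{equation}

For $\nu=\delta_0-k\,d\theta$, one integration by parts in $\theta$ gives $|1-\sigma^\nu(\xi)|\lesssim N^2/|\xi|^2$, because $|\d_\theta^2\varphi|\lesssim\d_\theta\varphi\approx h|\xi|^2$. For a large constant $C_0$, Lemma~\ref{lem:avg} thus implies
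\[
\|\one_{|D|\ge C_0N}\,v(T)\|\lesssim\|w_N(T)\|+N^{-13/4}.
\]
So $\|\omega(\<D\>)v(T)\|^2$ is also bounded by the right hand side of \eqref{eq:sumw}. On the other hand, \eqref{eq:mass} and Lemma~\ref{lem:cubes} give
\[
\|\omega(\<x\>)v(T)\|^2\lesssim1+\int_0^T\sum_R\frac{\omega(R)^2}{R}\|v\|_{L^2(\Omega_R)}\|\nabla v\|_{L^2(\Omega_R)}\lesssim1+\int_0^TX^2.
\]
Together with \eqref{eq:gamma}, these bounds yield $X(T)^2\lesssim1+\int_0^TX^2$ for all $T\in(0,1]$. By Gr\"onwall's lemma, $X\lesssim1$. Letting $K\to\infty$ proves Proposition~\ref{prop:S3}.

\section{Critical case}\label{sec:crit}

\subsection{Crossing of trajectories}
The following lemma replaces \cite[Lemma~6.2 and Proposition~6.3]{CFK}.

\begin{lemma}\label{lem:cross}
There is $C$, depending only on $\|\nabla^2V\|_{L^\infty}$, such that for $j\ne k$ and $t\ge0$,
\[
\int_0^t\Big\langle\frac{q_j(t')-q_k(t')}{\sqrt\eps}\Big\rangle^{-3/2}dt'\le C\frac{\sqrt\eps}{|z_j-z_k|}e^{Ct}.
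\]
\end{lemma}

\begin{proof}
Let $r=q_j-q_k$, $\zeta=(r,\dot r)$ and $L=1+\|\nabla^2V\|_{L^\infty}$. Then $|\dot\zeta|\le L|\zeta|$, so $|\zeta(t')|\ge|z_j-z_k|e^{-Lt'}$. Consider an interval $I=[t_1,t_1+\frac1{5L}]$, and let $\rho=|\zeta(t_1)|$. On $I$, we have $|\zeta-\zeta(t_1)|\le(e^{1/5}-1)\rho\le\rho/4$.

If $|r(t_1)|\ge\rho/2$, then $|r|\ge\rho/4$ on $I$, and the integrand is at most $4\sqrt\eps/\rho$. Otherwise $|\dot r(t_1)|\ge\rho/2$, and $e\cdot\dot r\ge\rho/4$ on $I$, where $e=\dot r(t_1)/|\dot r(t_1)|$. Taking $e\cdot r/\sqrt\eps$ as a new variable bounds the integral over $I$ by $4\sqrt\eps\rho^{-1}\int_\R\<y\>^{-3/2}dy$. It remains to cover $[0,t]$ with at most $1+5Lt$ such intervals.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
First let $s=3$, and set $\mathcal M=\sum_j\|u_{0j}\|_{\Sigma^3}$. The sum $\sum_j\psi^\eps_{j,\rm app}$ solves \eqref{eq:NLS}, divided by $\eps$, with a source $f$. By \eqref{eq:W} and \eqref{eq:inter},
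\[
\|f\|\lesssim\sqrt\eps\sum_j\big\||y|^3u_j\big\|+\sum_{j<k}\big\|\psi^\eps_{j,\rm app}\psi^\eps_{k,\rm app}\big\|_{L^1}^{1/2}.
\]
Let $y_{jk}=(q_j-q_k)/\sqrt\eps$. Since $\<y_{jk}\>\lesssim\<y\>\<y+y_{jk}\>$,
\[
\big\|\psi^\eps_{j,\rm app}\psi^\eps_{k,\rm app}\big\|_{L^1}=\int|u_j(y)||u_k(y+y_{jk})|\,dy\lesssim\<y_{jk}\>^{-3}\|\<y\>^3u_j\|\,\|\<y\>^3u_k\|.
\]
Proposition~\ref{prop:S3} then yields
\[
\|f(t)\|\lesssim\mathcal Me^{Ct}\Big(\sqrt\eps+\sum_{j<k}\<y_{jk}(t)\>^{-3/2}\Big).
\]
The result follows from \eqref{eq:stab} and Lemma~\ref{lem:cross}.

For $0<s<3$, we argue as in nonlinear interpolation \cite{Tar}. For $K>0$, the profiles $u_{0j}^K=\one_{\mathcal H\le K}\,u_{0j}$ satisfy
\[
\|u_{0j}-u_{0j}^K\|\le K^{-s}\|u_{0j}\|_{\Sigma^s},\qquad\|u_{0j}^K\|_{\Sigma^3}\le K^{3-s}\|u_{0j}\|_{\Sigma^s}.
\]
Apply the case $s=3$ to these profiles, and \eqref{eq:stab} to both \eqref{eq:NLS} and \eqref{eq:u}. The error for the original profiles is at most
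\[
Ce^{Ct}\Big(K^{-s}+\frac{\sqrt\eps}{\delta}K^{3-s}\Big)\sum_j\|u_{0j}\|_{\Sigma^s}.
\]
The choice $K^3=\delta/\sqrt\eps$ completes the proof.

\section{Sharpness in the critical case}\label{sec:sharp}

We prove Proposition~\ref{prop:sharp}. Note that $e^\eps=\|u^\eps-u\|$, and that
\[
W^\eps=\sqrt\eps\,W_3+\O(\eps|y|^4),\qquad W_3(t,y)=\tfrac16\nabla^3V(q(t))(y,y,y).
\]

\subsection{Profiles in $\Sigma^3$}
We have $c_0:=\|W_3(0)u_0\|>0$. Choose a real $\chi\in C_c^\infty$ with $\|(\chi-W_3(0))u_0\|\le c_0/4$. For $t\le1$, the function $\tilde u=e^{-it\sqrt\eps\chi}u$ solves \eqref{eq:ueps} with a source of norm at most $\|(\sqrt\eps\chi-W^\eps)u\|+Ct\sqrt\eps$.

The map $t\mapsto\<y\>^3u(t)\in L^2$ is continuous: it is weakly continuous, and its norm is continuous by \eqref{eq:mass} and Proposition~\ref{prop:S3}. By \eqref{eq:stab} and dominated convergence, we get, as $t\to0$,
\begin{align*}
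\limsup_{\eps\to0}\eps^{-1/2}\|u^\eps(t)-\tilde u(t)\|&\le t\big(c_0/4+o(1)\big),\\
\lim_{\eps\to0}\eps^{-1/2}\|\tilde u(t)-u(t)\|=t\|\chi u(t)\|&\ge t\big(3c_0/4-o(1)\big).
\end{align*}
This proves $(1)$.

\subsection{Rough profiles}
Choose a unit vector $e$ with $W_3(0,e)\ne0$, and let $a(t)=Z_0(t)e$, so $\ddot a+Qa=0$. Fix $t_1>0$ such that, for $0<t\le t_1$,
\[
|a(t)|\ge\frac12,\qquad\Theta(t):=\int_0^tW_3(t',a(t'))\,dt'\notin2\pi\mathbb Z.
\]
Let $\phi$ solve \eqref{eq:u} with a normalized Gaussian datum $\phi_0$. We take
\[
u_0=\sum_{\ell\ge1}\kappa_\ell\,\phi_0(\cdot-K_\ell e),\qquad\kappa_\ell=2^{-\ell}K_\ell^{-s},
\]
where $K_1\ge2$ and $K_{\ell+1}\ge K_\ell^2$ are chosen inductively. The series converges in $\Sigma^s$.

Fix $K_1,\dots,K_{\ell-1}$, let $K_\ell\to\infty$, and set $\eps=K_\ell^{-6}$. The terms of index larger than $\ell$ have total $L^2$ norm at most $\kappa_\ell K_\ell^{-s}=o(\kappa_\ell)$, whatever the later choices. Let $U$ solve \eqref{eq:u} with datum the sum of the first $\ell-1$ terms, and $U_\ell$ with datum the $\ell$-th term. By Galilean invariance and scaling, $|U_\ell(t,y)|=\kappa_\ell|\phi(t,y-K_\ell a(t))|$. As in Section~\ref{sec:crit}, and since $s<3$, we have on $[0,t_1]$
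\[
\|UU_\ell\|_{L^1}^{1/2}=\O\big((\kappa_\ell K_\ell^{-3})^{1/2}\big)=o(\kappa_\ell),\qquad\|W^\eps U\|=\O(K_\ell^{-3})=o(\kappa_\ell).
\]
Moreover, $W^\eps(t,K_\ell a+y)$ is $\O(\<y\>^3)$ and converges to $\dot\Theta(t)$. Hence $(W^\eps-\dot\Theta)U_\ell=o(\kappa_\ell)$ in $L^1(0,t_1;L^2)$. By \eqref{eq:inter} and \eqref{eq:stab},
\[
u=U+U_\ell+o(\kappa_\ell),\qquad u^\eps=U+e^{-i\Theta}U_\ell+o(\kappa_\ell)\quad\text{in }L^\infty(0,t_1;L^2).
\]
Choose $K_\ell$ so large that both remainders are at most $\kappa_\ell/\ell$, and $\eta(\eps)\le4^{-\ell}$. Then
\[
e^\eps(t)\ge\big(|e^{i\Theta(t)}-1|-2/\ell\big)2^{-\ell}\eps^{s/6},
\]
which proves $(2)$.

\subsection{Breakdown at a logarithmic time}
In case $(3)$, we have $q=p=0$ and $Q=-1$. In \eqref{eq:tau}, $\tau(0)^2=4|\lambda|$ and $\dot\tau(0)=0$. As $\ddot\tau>\tau/2$ whenever $\tau\ge\tau(0)$, we get $\tau(t)\ge\tau(0)\cosh(t/\sqrt2)$. At time $t=\log\frac1\eps$, the width $\sqrt\eps\,\tau$ of $\psi^\eps_{\rm app}$ thus tends to infinity, and $\psi^\eps_{\rm app}\to0$ in $L^2_{\rm loc}$.

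On the other hand,
\[
\eps\int|\psi^\eps|^2\big|\log|\psi^\eps|^2\big|\lesssim\eps\int\big(|\psi^\eps|+|\psi^\eps|^3\big)\lesssim1+\|x\psi^\eps\|+\|\eps\d_x\psi^\eps\|.
\]
Since $V\ge x^2-3$, the conservation of energy bounds $\|x\psi^\eps(t)\|$ uniformly in $t$ and $\eps$. The inner product of $\psi^\eps$ and $\psi^\eps_{\rm app}$ at time $\log\frac1\eps$ therefore tends to zero, which proves $(3)$.

\section{Supercritical case}\label{sec:super}

We prove Theorem~\ref{theo:super}. By scaling, we assume $\|u_0\|=1$. Now $|\Lambda|\to\infty$, and $\eps$ is always taken small.

\subsection{Error estimate in the defocusing case}
Let $\lambda>0$ and $T<T_c$.

\begin{lemma}\label{lem:AB}
On $[0,T]$, we have $B\ge-CI$ and $|A^{-1}|\lesssim\Lambda\log\Lambda$.
\end{lemma}

\begin{proof}
Fix $\beta$ so large that $Z=Z_1+\beta^{-1}Z_0$ is invertible on $[0,T]$. This is possible since $T<T_c$, and $Z=(t+\beta^{-1})(I+\O(t^2))$ near $t=0$. The symmetric matrix $\tilde B=\dot ZZ^{-1}$ solves $\dot{\tilde B}+\tilde B^2+Q=0$, with $\tilde B(0)=\beta I$.

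By \eqref{eq:AB}, $B(\theta/\Lambda)\to B(0)+2\theta A(0)$ locally uniformly in $\theta$. So, for some fixed $\theta$, the matrix $B$ is bounded on $[0,\theta/\Lambda]$, and $B\ge\tilde B$ at time $\theta/\Lambda$. The difference $E=B-\tilde B$ satisfies $\dot E+\frac12(B+\tilde B)E+\frac12E(B+\tilde B)\ge0$, so it remains nonnegative up to time $T$.

Next, \eqref{eq:AB} gives
\[
\frac d{dt}\big(\mathcal E+2\Lambda\log\det A\big)=2\tr\big((I-Q)BA^{-1}\big)\lesssim\mathcal E.
\]
Since $-2\Lambda\log\det A\le2d\Lambda\log\mathcal E\le\mathcal E/2+C\Lambda\log\Lambda$, Gr\"onwall's lemma yields $\mathcal E\lesssim\Lambda\log\Lambda$.
\end{proof}

The factor $e^{\Lambda t}$ makes \eqref{eq:stab} useless here. We rely on a modulated energy, a method which goes back to Brenier \cite{Br}; see \cite{CN,CG} for related functionals in the logarithmic case. Write $U=u^\eps$, $\rho=|U|^2$, $j=\IM(\bar U\nabla U)$ and $\mathcal D=\nabla+(A-iB)y$, so that $\mathcal Du=0$. Set
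\[
H=\frac12\|\mathcal DU\|^2+\Lambda\int\rho\log\frac{\rho}{|u|^2}.
\]
Then $H(0)=0$. Since the relative entropy dominates the squared Hellinger distance,
\begin{equation}\label{eq:Hlow}
H\ge\frac12\|\mathcal DU\|^2+\Lambda\big\||U|-|u|\big\|^2.
\end{equation}

\begin{lemma}\label{lem:H}
Let $t\le T$ and $\sigma^2=\sup_{[0,t]}|A^{-1}|$. Then
\[
H(t)^{1/2}\lesssim\sqrt\eps\,t\,\sigma^2\exp\big(Ct\sigma/\sqrt\Lambda\big).
\]
\end{lemma}

\begin{proof}
Comparing $\psi^\eps$ with its time translates, as in Lemma~\ref{lem:S2}, gives $\d_t\psi^\eps\in L^\infty_{\rm loc}(L^2)$. Hence $\psi^\eps$ is locally bounded in $H^2_{\rm loc}$, and the local conservation laws of mass and momentum hold. As $\psi^\eps\in L^\infty_{\rm loc}(\Sigma)$, they may be tested against functions with quadratic and linear growth, respectively.

Let $E_0=\frac12\|\nabla U\|^2+\Lambda\int\rho\log\rho$ and $M=A^2+B^2+2\Lambda A$. These laws and the conservation of energy give
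\begin{align*}
\dot E_0&=-\int(Qy+\nabla W^\eps)\cdot j,\\
\frac d{dt}\int\<y,My\>\rho&=\int\<y,\dot My\>\rho+2\int My\cdot j,\\
\frac d{dt}\int By\cdot j&=\int\dot By\cdot j+\int B\nabla U\cdot\nabla\bar U+\Lambda\tr B-\int By\cdot(Qy+\nabla W^\eps)\rho.
\end{align*}
Since $|u|^2=\pi^{-d/2}(\det A)^{1/2}e^{-\<y,Ay\>}$, we have, up to an additive constant,
\[
H=E_0-\frac12\tr A-\int By\cdot j+\frac12\int\<y,My\>\rho-\frac\Lambda2\log\det A.
\]
By \eqref{eq:AB}, $\frac d{dt}\tr A=-2\tr(AB)$, $\frac d{dt}\log\det A=-2\tr B$, and
\[
M-Q-\dot B=2B^2,\qquad\<y,(\tfrac12\dot M+BQ)y\>=-\<y,(ABA+B^3)y\>.
\]
Therefore
\begin{align*}
\dot H={}&-\int B\nabla U\cdot\nabla\bar U+\tr(AB)+2\int B^2y\cdot j-\int\<y,(ABA+B^3)y\>\rho\\
&-\int\nabla W^\eps\cdot(j-By\,\rho)\\
={}&-\int B\mathcal DU\cdot\overline{\mathcal DU}-\IM\int\bar U\,\nabla W^\eps\cdot\mathcal DU.
\end{align*}
By Lemma~\ref{lem:AB}, $\dot H\lesssim H+H^{1/2}\|U\nabla W^\eps\|$.

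Let $\phi=c|\nabla W^\eps|^2/\sigma^2$. By \eqref{eq:W}, we can fix $c>0$ so that $\phi\le\frac12\<y,Ay\>$, and we also have $\phi\lesssim\eps|y|^4/\sigma^2$. The entropy inequality, which is a consequence of Jensen's inequality, gives
\[
\int\rho\,\phi\le\frac H\Lambda+\log\int|u|^2e^\phi\le\frac H\Lambda+\int|u|^2\phi\,e^\phi\lesssim\frac H\Lambda+\eps\sigma^2.
\]
Hence $\dot H\lesssim(1+\sigma/\sqrt\Lambda)H+\sqrt\eps\,\sigma^2H^{1/2}$ on $[0,t]$, and Gr\"onwall's lemma concludes.
\end{proof}

By Lemmas~\ref{lem:AB} and \ref{lem:H},
\[
H^{1/2}\lesssim\sqrt\eps\,\Lambda\log\Lambda\;e^{C\sqrt{\log\Lambda}}\lesssim\eps^{1/2-\eta}\Lambda.
\]
Now \eqref{eq:Hlow} gives $\||U|-|u|\|\lesssim\eps^{\alpha/2-\eta}$. Using the second bound of \eqref{eq:CH} in the $L^2$ estimate, we find
\[
\frac d{dt}\|U-u\|\le2\Lambda\big\||U|-|u|\big\|+\|W^\eps u\|\lesssim\Lambda\eps^{\frac\alpha2-\eta}+\sqrt\eps(\Lambda\log\Lambda)^{3/2}\lesssim\eps^{\frac{3\alpha}2-1-\eta}.
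\]
This proves the first part of Theorem~\ref{theo:super}.

\subsection{Breakdown in the defocusing case}
Let $\lambda>0$, $\alpha\le2/3$ and $V(x)=x-\sin x$. Then $q=p=0$, $Q=0$, $T_c=\infty$, and
\[
\d_yW^\eps=\eps^{-1/2}\big(1-\cos(\sqrt\eps y)\big)\ge0.
\]
Set $\ell=(\Lambda\log\Lambda)^{1/2}$, and define $t_*$ by $\sqrt\eps\,\ell^3t_*^4=1$. Since $\alpha\le2/3$,
\[
\Lambda^{-3/8}\le t_*\lesssim(\log\Lambda)^{-3/8}.
\]
By \eqref{eq:tau}, $\tau$ is increasing, and $\dot\tau^2=4\Lambda\log\tau+1-\tau^{-2}\approx\Lambda\log\tau$. So $\sqrt\Lambda\,t\approx\tau/\sqrt{\log\tau}$ once $\tau\ge2$. Fix $\theta\in(0,1/2)$. For $\eps$ small depending on $\theta$, we infer that $\tau(t)\approx\ell t$ on $[\theta t_*,t_*]$, with constants independent of $\theta$. As $t_*\tau(t_*)\lesssim\sqrt\Lambda$, Lemma~\ref{lem:H} gives
\begin{equation}\label{eq:DU}
\|\mathcal DU(t)\|\lesssim\sqrt\eps\,t\,\tau(t)^2,\quad0\le t\le t_*.
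\end{equation}

Suppose that $e_*=\sup_{[0,t_*]}\|U-u\|$ tends to zero. The mean position $\bar y=\int y\rho$ satisfies $\bar y(0)=\dot{\bar y}(0)=0$ and $\ddot{\bar y}=-\int\rho\,\d_yW^\eps$. The mass of $\rho$ on $[\tau,2\tau]$ is bounded from below, and $\sqrt\eps\,\tau\to0$. Hence $-\ddot{\bar y}\gtrsim\sqrt\eps\,\tau^2$, and
\[
\frac{|\bar y(t_*)|}{\tau(t_*)}\gtrsim m_*:=\sqrt\eps\,\ell\,t_*^3=\frac1{\ell^2t_*}.
\]

On the other hand, $\frac d{dt}(\bar y/\tau)=\tau^{-1}\IM\int\bar U\mathcal DU$. By \eqref{eq:DU}, the integral of this quantity over $[0,\theta t_*]$ is $\O(\theta^2m_*)$. Since $\mathcal Du=0$ and $\mathcal D^*u=2yu/\tau^2$,
\[
\Big|\int\bar U\mathcal DU\Big|=\Big|\int\overline{(U-u)}\,\mathcal DU+\int\overline{\mathcal D^*u}\,(U-u)\Big|\lesssim e_*\big(\|\mathcal DU\|+\tau^{-1}\big).
\]
So the integral over $[\theta t_*,t_*]$ is $\O(e_*m_*/\theta)$. We obtain $1\lesssim\theta^2+e_*/\theta$, which is absurd if $\theta$ is small. As $t_*\to0$, this proves the second part of Theorem~\ref{theo:super} for $\lambda>0$.

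\subsection{Breakdown in the focusing case}
Let $\lambda<0$ and $\mu=-\Lambda\to\infty$. We use the potential to seed the modulational instability, following the scheme of Grenier \cite{Gr}. One corrector suffices, because the rate $\mu$ in \eqref{eq:stab} is exactly the growth rate of the mode that we excite.

Fix a nonzero $\chi\in C_c^\infty((1,2);[0,1])$. With $\kappa=\exp(-(\log\eps)^2)$ and $\eps_\ell=2^{-2^\ell}$, define
\[
\mathcal W_\eps(y)=\mu\kappa\,\chi(y)\cos(\sqrt{2\mu}\,y),\qquad V(x)=\sum_{\ell\ge1}\eps_\ell\,\mathcal W_{\eps_\ell}\Big(\frac x{\sqrt{\eps_\ell}}\Big).
\]
Since $\kappa$ decays faster than any power of $\eps$, we have $V\in C_c^\infty(\R)$. As $V$ vanishes on $(-\infty,0]$, we get $q=p=0$ and $Q=0$.

Let $\eps=\eps_\ell$ with $\ell$ large. Fix $\theta\in(0,1/2)$, and set $L=\log(\theta/\kappa)\le(\log\eps)^2$ and $t_*=L/\mu$. Since $\mu t_*^2\to0$, \eqref{eq:tau} gives $A\to1$ and $|B|\lesssim L$, uniformly on $[0,t_*]$. On this interval,
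\[
\|(W^\eps-\mathcal W_\eps)u\|\lesssim\kappa.
\]
Indeed, the terms of index less than $\ell$ are $\O(1/\eps)$ and supported in $y\ge\eps^{-1/4}$. The sum of those of index greater than $\ell$ is $\O(\kappa^4/\eps)$.

The function $\zeta(r)=1-\cosh r-i\sinh r$ solves $i\zeta'+\bar\zeta=1$, $\zeta(0)=0$, and $\sinh r\le|\zeta(r)|\le e^r$. Let
\[
\phi(t,y)=\kappa\,\zeta(\mu t)\chi(y)\cos(\sqrt{2\mu}\,y).
\]
Then $i\d_t\phi-\mu\phi+2\mu\RE\phi=\mathcal W_\eps$, and $|\phi|\le\theta$ on $[0,t_*]$. The function $\tilde u=u(1+\phi)$ solves \eqref{eq:ueps} with the source
\[
f=u\Big(i\d_t\phi+\frac12\d_y^2\phi-(A-iB)y\,\d_y\phi+\mu g(1+\phi)-W^\eps(1+\phi)\Big).
\]
We have $g(1+\phi)=2\RE\phi+\O(|\phi|^2)$ and $\frac12\d_y^2\phi=-\mu\phi+\O(\sqrt\mu\,\kappa e^{\mu t})$, so
\[
\|f(t)\|\lesssim L\sqrt\mu\,\kappa e^{\mu t}+\mu\kappa^2e^{2\mu t}.
\]
As $\kappa e^{\mu t_*}=\theta$, \eqref{eq:stab} yields
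\[
\|u^\eps(t_*)-\tilde u(t_*)\|\lesssim L^2\mu^{-1/2}\theta+\theta^2,\quad\text{while}\quad\|\tilde u(t_*)-u(t_*)\|\gtrsim\theta,
\]
with constants independent of $\theta$. Note that $L^2\mu^{-1/2}\to0$. If $\theta$ is small enough, $\|u^\eps(t_*)-u(t_*)\|$ thus stays away from zero as $\ell\to\infty$, although $t_*\to0$. This completes the proof of Theorem~\ref{theo:super}.

\end{document}
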